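\documentclass[a4paper, 12pt]{amsproc}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{amsmath}
\title[Induced Representations over Infinite Fields]
{Abstract Induced Representations of Reductive Groups over Arbitrary Infinite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ind{\operatorname{Ind}}
\def\End{\operatorname{End}}
\def\ch{\operatorname{char}}
\def\bbbf{\bar{\mathbb{F}}_q}
\def\bbc{\mathbb{C}}
\def\bbq{\mathbb{Q}}
\def\bbz{\mathbb{Z}}
\def\bbk{\mathbb{K}}
\def\eps{\varepsilon}
\def\bM{\overline{M}}
\def\fa{\mathfrak{a}}

\begin{document}
\baselineskip=18pt
\begin{abstract}
We study abstract parabolic induction for connected reductive groups over an
arbitrary infinite field. In cross characteristic we find all submodules of the
modules induced from characters of a minimal parabolic subgroup. For split groups
we give an irreducibility criterion in all characteristics. This extends results
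of Xi, Yang, Chen, Dong, and Putman \& Snowden.
\end{abstract}

\maketitle

Let $G$ be the group of $F$-points of a connected reductive group over an infinite
field $F$, and let $k$ be any field. A character $\theta$ of a minimal parabolic
subgroup $B$ gives an induced module $M(\theta)=kG\otimes_{kB}k_\theta$. Xi [X]
began the study of these modules for $F=\bbbf$. He proved that the Steinberg module
is irreducible over $\bbc$ and over $\bbbf$, and that for $k=\bbc$ the length of
$M(\theta)$ is at most the order of the stabilizer of $\theta$ in the Weyl group.

Later work went in two directions. For $F=\bbbf$, Yang [Y] treated the Steinberg
module over every $k$. Chen and Dong found the composition factors of $M(\theta)$
for trivial $\theta$ [CD1, CD2], and then for all $\theta$ in cross characteristic
and for antidominant rational $\theta$ in the defining characteristic [CD3]. Chen
[Ch] described the irreducible quotient of every $M(\theta)$ when $k=F=\bbbf$. These
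proofs use the finite subgroups of $G$. For other fields $F$, the results known to
us concern the trivial character. Putman and Snowden [PS] proved that the Steinberg
module is always irreducible, Dong [D] found the composition factors of $k[G/B]$
for algebraically closed $F$, and Bezrukavnikov and Rovinsky [BR] studied
permutation modules on Grassmannians.

Here both $F$ and $\theta$ are arbitrary. Our main results are Theorems 5.1 and 5.2.
Theorem 5.1 applies to all groups, split or not. If $\ch F\ne\ch k$, it says that
$M(\theta)$ is multiplicity free of length $2^{|I|}$ for an explicit set $I$ of
simple roots, and it lists all submodules. It gives the same conclusion for unitary
complex characters, and for $k[G/B]$, with no condition on the characteristics. The
character may be replaced by an irreducible module of any dimension on which the
maximal split torus acts by scalars. Theorem 5.2 applies to split groups and all
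pairs $(F,k)$. It says that $M(\theta)$ is reducible exactly when
$\theta\circ\alpha^\vee$ is a product, possibly empty, of field homomorphisms for
some simple root $\alpha$. It also shows that the irreducible quotient is induced
from a finite dimensional module, and it decides when the length is finite unless
$\ch F=\ch k=0$. The cases that we do not settle are listed in Section 6.

Section 1 contains a lemma on nilpotent groups, which takes the place of the finite
subgroups. In Section 2 we show, for any parabolic subgroup, that irreducibility of
an induced module can be tested one simple root at a time. Section 3 describes the
submodules under a hypothesis on the Levi subgroups of rank one; it includes a short
proof of the theorem of Putman and Snowden. Groups of rank one are analyzed in
Section 4, and the main theorems are deduced in Section 5.

\section{Modules of Nilpotent Groups}

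\subsection{} Throughout, $F$ is an infinite field and $k$ is a field. We write
$\ind_H^GY=kG\otimes_{kH}Y$, and $Y^H$ for the set of $H$-fixed vectors in $Y$.
Induction is exact and transitive. Our first lemma is an argument in the manner of
Clifford theory.

\subsection{Lemma.} Let $H_1,\dots,H_n$ be subgroups of a nilpotent group $\Gamma$,
and let $Y$ be a $\bbz\Gamma$-module generated by $Y^{H_1}\cup\dots\cup Y^{H_n}$.
If $X$ is a nonzero subquotient of $Y$, then $X^{H_i}\ne0$ for some $i$.

Proof. We use the following remark. If a module $Y$ is a sum of submodules $Y_j$,
then a nonzero subquotient $X$ of $Y$ has a nonzero submodule isomorphic to a
subquotient of some $Y_j$. Indeed, after passing to a quotient of $Y$ we may suppose
$X\subset Y$. Choose $Y_1,\dots,Y_r$ with $r$ minimal such that
$X\cap(Y_1+\dots+Y_r)\ne0$. This intersection embeds in
$(Y_1+\dots+Y_r)/(Y_1+\dots+Y_{r-1})$, a quotient of $Y_r$.

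By the remark we may assume $n=1$; put $H=H_1$. As $\Gamma$ is nilpotent, $H$ is
subnormal. We use induction on the length of a subnormal chain from $H$ to
$\Gamma$, the case $H=\Gamma$ being trivial. Let $\Gamma'$ be the last proper term
of the chain and $Y'=\bbz\Gamma'\cdot Y^H$. Then $Y$ is the sum of the
$\Gamma'$-submodules $\gamma Y'$, $\gamma\in\Gamma$. So $X$ has a nonzero
$\Gamma'$-submodule $X'$ isomorphic to a subquotient of some $\gamma Y'$. Now
$\gamma^{-1}X'\subset X$ is $\Gamma'$-isomorphic to a subquotient of $Y'$, and has a
nonzero $H$-fixed vector by induction. \qed

\subsection{} For a group $U$, let $U^F$ be the group of all maps $F\to U$. If $Y$
is a $U$-module, then $U^F\rtimes F$ acts on the functions $f:F\to Y$ by
$$((a,h)f)(t)=a(t)f(t+h).$$
For $a\in U^F$ let $H_a$ be the conjugate by $a$ of the translation group $F$. The
functions fixed by $H_a$ are those of the form $t\mapsto a(t)y$ with $y\in Y$.

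Let $V=\bigoplus_{j\ge1}V_j$ be a finite dimensional graded vector space over $F$.
For $u=1+\sum_{d\ge1}u_d\in GL(V)$, where $u_d$ is homogeneous of degree $d$, put
$$u(t)=1+\sum_{d\ge1}t^du_d\qquad(t\in F).$$
In the next lemma $U$ is a group of such elements, and $u(t)\in U$ for all $u\in U$
and $t\in F$.

\subsection{Lemma.} Let $Y$ be a $\bbz U$-module, $u_1,\dots,u_n\in U$ and
$y_1,\dots,y_n\in Y$. If $\sum_iu_i(t)y_i=0$ for all $t\in F^*$, then $\sum_iy_i=0$.

Proof. Let $\Gamma\subset U^F\rtimes F$ be generated by the translations and the
maps $a_i:t\mapsto u_i(t)$. Consider the span of the functions $t\mapsto t^ev$ from
$F$ to $V$, where $v\in V_j$ and $0\le e\le j$. It is finite dimensional and
$\Gamma$-stable. A translation changes $t^ev$ by terms with the same $j$ and smaller
$e$, and $a_i$ changes it by terms with larger $j$. Thus $\Gamma$ acts by
unitriangular matrices. The action is faithful, as one sees from the functions $v$
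and $tv$. Hence $\Gamma$ is nilpotent.

The function $f(t)=\sum_iu_i(t)y_i$ is a sum of functions fixed by the subgroups
$H_{a_i}$ of $\Gamma$. If $f\ne0$, Lemma 1.2 gives a nonzero $f'\in\bbz\Gamma f$
fixed by some $H_{a_i}$. Such a function vanishes nowhere. But $f$ has finite
support, and so has every element of $\bbz\Gamma f$. As $F$ is infinite, this is a
contradiction. So $f(0)=0$. \qed

\medskip

{\bf Remark.} The idea of setting $t=0$ in such a relation is due to Putman and
Snowden. They justify it by different methods when $\ch F=0$ and in cross
characteristic [PS, Propositions 5.4 and 6.7]. The proof above was suggested by
Bergelson's PET induction [Be] and by the theory of polynomial sequences in
nilpotent groups [Le].

\section{Parabolic Induction}

\subsection{} Let $\mathbf G$ be a connected reductive group over $F$. We refer to
[Bo, Chapter V] and [BT] for its structure. Algebraic groups are denoted by bold
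letters, and their groups of $F$-points by the same letters in ordinary type. Let
$\mathbf S$ be a maximal split torus, $\mathbf Z$ its centralizer, and
$\mathbf B=\mathbf{ZU}$ a minimal parabolic subgroup with unipotent radical
$\mathbf U$. Let $\mathbf U^-$ be opposite to $\mathbf U$. Let $\Delta$ be the set
of simple relative roots and $W$ the relative Weyl group, with simple reflections
$s_\alpha$ and length function $l$. The root group of a root $\alpha$ is $U_\alpha$;
it contains $U_{2\alpha}$ if $2\alpha$ is a root.

For $J\subset\Delta$, let $P_J=L_JV_J$ be the standard parabolic subgroup, with Levi
subgroup $L_J\supset Z$, unipotent radical $V_J$, opposite unipotent radical
$V_J^-$, and Weyl group $W_J$. The $P_J$ are the only subgroups of $G$ containing
$B$. Since $F$ is infinite, $G$ is Zariski dense in $\mathbf G$ and $U$ is Zariski
dense in $\mathbf U$. A statement holds for {\it generic} $g\in G$ if it holds for
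all $F$-points of some nonempty open subset of $\mathbf G$.

\subsection{} Fix $\Theta\subset\Delta$ and put $P=P_\Theta$. Let $\sigma$ be an
irreducible $kL_\Theta$-module, of any dimension, on which the $F$-points of the
maximal split central torus of $\mathbf L_\Theta$ act by scalars in $k$. We inflate
$\sigma$ to $P$ and set
$$M=\ind_P^G\sigma=\bigoplus_{gP\in G/P}g\otimes\sigma .$$
An element of $M$ thus has a component at each point of $G/P$, and a finite support.
We identify $\sigma$ with $1\otimes\sigma$.

For $\Theta\subset J\subset\Delta$ put $M_J=\ind_P^{P_J}\sigma\subset M$. The group
$V_J$ acts trivially on $M_J$, and $M_J$ is the analogue of $M$ for $L_J$. If $Y$ is
a $P_J$-submodule of $M_J$, we identify $\ind_{P_J}^GY$ with $kG\cdot Y\subset M$.

Let $\Omega=V_\Theta^-P/P\simeq V_\Theta^-$ be the open cell. For any $m\in M$ and
generic $g$, the element $gm$ is supported in $\Omega$. Let
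$p_J:V_\Theta^-\to V_\Theta^-\cap L_J$ be the projection with kernel $V_J^-$. On
elements supported in $\Omega$ define
$$\eps_J\Big(\sum_iu_i\otimes v_i\Big)=\sum_ip_J(u_i)\otimes v_i\in M_J
\qquad(u_i\in V_\Theta^-,\ v_i\in\sigma).$$
We write $\eps=\eps_\Theta$. It takes values in $\sigma$, and $\eps\eps_J=\eps$.

\subsection{Lemma.} Let $N$ be a submodule of $M$. If $m\in N$ is supported in
$\Omega$, then $\eps_J(m)\in N$.

Proof. Write $m=\sum_iu_im_i$ with $u_i\in V_J^-$ and
$m_i\in(V_\Theta^-\cap L_J)\otimes\sigma$, so that $\eps_J(m)=\sum_im_i$. Choose a
cocharacter $\lambda$ of $\mathbf S$ with $\langle\alpha,\lambda\rangle=0$ for
$\alpha\in J$ and $\langle\alpha,\lambda\rangle<0$ for $\alpha\in\Delta-J$. Grade a
faithful representation of $\mathbf G$ by the weights of $\lambda$, shifted to be
positive. Then $V_J^-$ is a group as in 1.3, with $u(t)=\lambda(t)u\lambda(t)^{-1}$
for $t\ne0$. Since $\lambda$ is central in $\mathbf L_J$, each $\lambda(t)$ acts on
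$M_J$ by a scalar. Hence $\sum_iu_i(t)m_i\in N$ for $t\ne0$. Apply Lemma 1.4 to
$M/N$. \qed

\subsection{Proposition.} The set
$$R=\{m\in M\mid\eps(gm)=0\text{ for generic }g\}$$
is a proper submodule of $M$ and contains every proper submodule. If $m\in R$, then
$\eps(gm)=0$ for every $g$ such that $gm$ is supported in $\Omega$.

Proof. Nonempty open subsets of $\mathbf G$ are stable under finite intersections
and translations, so $R$ is a submodule. If $0\ne v\in\sigma$ and
$g\in V_\Theta^-xV_\Theta$ with $x\in L_\Theta$, then $\eps(gv)=xv\ne0$. So $R$ is
proper. Let $N$ be any proper submodule. Then $N\cap\sigma=0$, since $\sigma$ is
irreducible and generates $M$. By Lemma 2.3, $\eps(gm)=0$ whenever $m\in N$ and $gm$
is supported in $\Omega$. Both remaining assertions follow. \qed

\medskip

So $\bM=M/R$ is the unique irreducible quotient of $M$, and $\sigma$ embeds in it.
Define $R_J\subset M_J$ and $\bM_J=M_J/R_J$ in the same way. Since $R\cap M_J$ is
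proper in $M_J$ and $\ind_{P_J}^GR_J$ is proper in $M$, we have
\begin{equation}\label{res}
R\cap M_J=R_J .
\end{equation}
The next lemma relates complementary sets of simple roots.

\subsection{Lemma.} Let $\Theta\subset J\subset\Delta$ and $J'=\Theta\cup(\Delta-J)$.
If $N$ is a submodule of $M$ with $N\cap M_J=0$, then
$N\subset\ind_{P_{J'}}^GR_{J'}$.

Proof. Regard $p_J$ as a morphism on the open cell of $\mathbf G/\mathbf P$. Each
$x\in G/P$ gives a rational map $g\mapsto p_J(gx)$ on $\mathbf G$. Call two points
equivalent if they give the same rational map. This equivalence relation is
$G$-invariant. Its classes are therefore the fibres of $G/P\to G/Q$ for a subgroup
$Q\supset P$, and $Q=P_K$ for some $K$. Let $\alpha\in J-\Theta$ and
$1\ne u\in U_{-\alpha}$. The maps attached to $P$ and $uP$ are defined at $g=1$,
where they take the values $1$ and $u$. So $\alpha\notin K$, and $K\subset J'$.
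Consequently, if $x$ and $y$ have different images in $G/P_{J'}$, then
$p_J(gx)\ne p_J(gy)$ for generic $g$.

Let $m\in N$. Write $m=\sum_qm_q$, where $m_q$ is supported in the fibre over
$q\in G/P_{J'}$. For generic $g$, Lemma 2.3 gives
$$\sum_q\eps_J(gm_q)\in N\cap M_J=0,$$
and the terms of this sum have disjoint supports. So each term is zero, and
$\eps(gm_q)=0$. Thus $m_q\in R$. If $q=hP_{J'}$, then
$h^{-1}m_q\in R\cap M_{J'}=R_{J'}$, as required. \qed

\subsection{Theorem.} Let $I$ be the union of $\Theta$ and the set of
$\alpha\in\Delta-\Theta$ for which $M_{\Theta\cup\{\alpha\}}$ is reducible. Then
$$R=\ind_{P_I}^GR_I,\qquad \bM\simeq\ind_{P_I}^G\bM_I .$$
The module $M$ is irreducible if and only if $I=\Theta$.

Proof. We use induction on $|\Delta-I|$. Let $\alpha\in\Delta-I$ and
$J=\Theta\cup\{\alpha\}$, so that $J'=\Delta-\{\alpha\}$. By (\ref{res}) we have
$R\cap M_J=0$. Lemma 2.5 and (\ref{res}) then give $R=\ind_{P_{J'}}^GR_{J'}$. The
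induction hypothesis for $L_{J'}$ proves the two formulas. Finally $R_\Theta=0$,
while $R\supset R_{\Theta\cup\{\alpha\}}\ne0$ for $\alpha\in I-\Theta$. \qed

\section{Submodules and Composition Factors}

\subsection{} From now on $\Theta=\emptyset$. Thus $\sigma$ is an irreducible
$kZ$-module on which $S$ acts by a character $\theta:S\to k^*$, and
$M=M(\sigma)=\ind_B^G\sigma$. If $\mathbf G$ is split, then $Z=S$ and
$M=M(\theta)$.

Let $G_\alpha$ be the subgroup generated by $U_\alpha$ and $U_{-\alpha}$. For
$\alpha\in\Delta$ it is normal in $L_{\{\alpha\}}=ZG_\alpha$. Put
\begin{align*}
I(\sigma)&=\{\alpha\in\Delta\mid M_{\{\alpha\}}\text{ is reducible}\},\\
I_0(\sigma)&=\{\alpha\in\Delta\mid Z\cap G_\alpha\text{ acts trivially on }\sigma\}.
\end{align*}

\subsection{Lemma.} We have $I_0(\sigma)\subset I(\sigma)$. If
$J\subset I_0(\sigma)$, then $\bM_J=\sigma$. In particular, $\sigma$ extends to a
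$P_J$-module on which $V_J$ and all $G_\alpha$ with $\alpha\in J$ act trivially.

Proof. If $\alpha\in I_0(\sigma)$, then $\sigma$ extends to $ZG_\alpha$ with
$G_\alpha$ acting trivially. This extension is a proper irreducible quotient of
$M_{\{\alpha\}}$. So $\alpha\in I(\sigma)$ and $\bM_{\{\alpha\}}=\sigma$. By
(\ref{res}) for $L_J$, the subspace $\sigma$ of $\bM_J$ is then stable under
$P_{\{\alpha\}}$ for all $\alpha\in J$. Together with $B$ these groups generate
$P_J$, so $\sigma=\bM_J$. \qed

\medskip

For $J\subset I_0(\sigma)$ we identify the $P_J$-modules $M_J$ and
$\sigma\otimes k[P_J/B]$ by $g\otimes v\mapsto gv\otimes gB$. Following [X], put
$$\eta_J=\sum_{w\in W_J}(-1)^{l(w)}wB\in k[P_J/B].$$

\subsection{Proposition.} Let $J\subset I_0(\sigma)$. Every nonzero $P_J$-submodule
$N$ of $M_J$ contains $\sigma\otimes\eta_J$.

Proof. Replacing $G$ by $L_J$, we may assume $J=\Delta$. Identify $kW$ with the span
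of the points $wB$. Define a linear map $\rho:M\to\sigma\otimes kW$ by
$\rho(v\otimes uwB)=v\otimes w$ for $u\in U$.

We first show that $\rho(N)\subset N$. Choose a cocharacter $\lambda$ of $\mathbf S$
that is positive on $\Delta$, and put $u(t)=\lambda(t)u\lambda(t)^{-1}$. Then
$$\lambda(t)(v\otimes uwB)=\theta(\lambda(t))\,u(t)(v\otimes wB),$$
so the assertion follows from Lemma 1.4 applied to $M/N$.

Since $G$ is transitive on $G/B$, some element of $N$ has a nonzero component at
$B$. The map $\rho$ does not change this component. So $N_0=N\cap(\sigma\otimes kW)$
contains an element $\sum_wv_w\otimes w$ with $v_e\ne0$, where $e$ is the identity
of $W$.

Let $*$ be the associative product on $W$ (the $0$-Hecke monoid) for which $s*w$ is
the longer of $w,sw$ and $w*s$ is the longer of $w,ws$, for each simple reflection
$s$. Let $s=s_\alpha$ and $1\ne u\in U_{-\alpha}$. If $sw<w$, then $u$ fixes $wB$.
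If $sw>w$, then $U_\alpha$ fixes $wB$; since $u\in U_\alpha\dot sU_\alpha$ for a
representative $\dot s$ of $s$, we get $uwB\in UswB/B$. In both cases
$\rho(u(v\otimes w))=v\otimes(s*w)$. Hence $N_0$ is stable under
$v\otimes w\mapsto v\otimes(x*w)$ for every $x\in W$.

If $w\ne e$, choose $s$ with $s*w=w$. Then $x*w=(xs)*w$ for all $x$, so
$\sum_x(-1)^{l(x)}x*w=0$. Therefore $N_0$ contains
$$\sum_x(-1)^{l(x)}\sum_wv_w\otimes(x*w)=v_e\otimes\eta_\Delta .$$
As $Z$ fixes $\eta_\Delta$ and acts irreducibly on $\sigma$, the result follows. \qed

\medskip

{\bf Remark.} For trivial $\sigma$ and $J=\Delta$, the proposition shows that the
Steinberg module $kG\eta_\Delta$ is irreducible, which is the theorem of [PS]. The
operators on $kW$ in the proof are close to the operators $\tau_i$ of [CD1, CD3].
Their combinatorics is studied in [HT].

\subsection{} For $J\subset I_0(\sigma)$ define
$$N_J=kG(\sigma\otimes\eta_J)\subset M,\qquad
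E(\sigma)_J=N_J\Big/\sum_{J\subsetneq J_1\subset I_0(\sigma)}N_{J_1}.$$
Here $N_{J_1}\subset N_J$ for $J\subset J_1$, by Proposition 3.3 applied to
$N_J\cap M_{J_1}$. For $F=\bbbf$ these modules were introduced in [X, 2.6] and
[CD3]. The form of the next result is also familiar from smooth mod $p$
representations of $p$-adic groups [AHHV].

\subsection{Theorem.} Assume that $I(\sigma)=I_0(\sigma)$, and call this set $I$.

(a) The submodules of $M(\sigma)$ are the sums $\sum_{J\in\mathscr J}N_J$, where
$\mathscr J$ is a family of subsets of $I$ that is closed under passing to larger
subsets. Different families give different submodules.

(b) $M(\sigma)$ has length $2^{|I|}$. Its composition factors are the modules
$E(\sigma)_J$, $J\subset I$.

(c) If $\sigma'$ satisfies the same assumption and
$E(\sigma)_J\simeq E(\sigma')_{J'}$, then $J=J'$ and $\sigma\simeq\sigma'$.

Proof. For $J\subset I$ write $K=I-J$, and let
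$\pi_J:M\to\ind_{P_K}^G\sigma$ be the natural surjection. It is injective on $M_J$,
because $P_J\cap P_K=B$. By Lemma 3.2, and by Theorem 2.6 for $L_{\Delta-J}$,
$$\ker\pi_J=\ind_{P_K}^GR_K=\ind_{P_{\Delta-J}}^GR_{\Delta-J}.$$
Let $N$ be a submodule of $M$. If $\pi_J(N)\ne0$, then $N\cap M_J\ne0$ by Lemma 2.5,
so $N\supset N_J$ by Proposition 3.3. The converse follows from the injectivity just
noted. Thus
\begin{equation}\label{key}
\pi_J(N)\ne0\iff N_J\subset N .
\end{equation}
Moreover, for $J_1\subset I$,
\begin{equation}\label{order}
\pi_J(N_{J_1})\ne0\iff J_1\subset J .
\end{equation}
Indeed, if $J_1\subset J$ then $\sigma\otimes\eta_{J_1}\subset M_J$. If
$\alpha\in J_1\cap K$, the terms $w$ and $ws_\alpha$ of $\eta_{J_1}$ cancel under
$\pi_J$.

(a) By (\ref{key}) and (\ref{order}), the sum attached to $\mathscr J$ contains
$N_J$ exactly when $J\in\mathscr J$. It remains to show that a submodule $N$ is the
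sum of the $N_J$ that it contains.

Say that the points of $UwB/B$ have length $l(w)$. Let $0\ne m\in N$. Choose a point
$x=gB$ of maximal length in its support, where $g=u\dot w$ with $u\in U$, and let
$g\otimes v$ be the component of $m$ at $x$. Put
$J=\{\alpha\in I\mid ws_\alpha<w\}$. Then $w$ is the shortest element of $wW_K$, so
all other points of $gP_K/B$ are longer than $x$. Hence $\pi_J(m)\ne0$, and
$N_J\subset N$ by (\ref{key}). Also $w$ is the longest element of $wW_J$. So
subtracting $g(v\otimes\eta_J)\in N_J$ from $m$ removes $x$ from the support, and
otherwise changes only components at shorter points. We conclude by induction on the
maximal length and on the number of points of that length in the support.

(b) Pass from the empty family to the family of all subsets by adding one subset at
a time, larger subsets first. By (a) this gives a composition series. By (a) again
each $E(\sigma)_J$ is irreducible, and it maps onto the factor at which $J$ is added.

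(c) By (\ref{order}) we may identify $E=E(\sigma)_J$ with
$\pi_J(N_J)\subset\ind_{P_K}^G\sigma$. Let $J_1\subset\Delta$, and let
$0\ne f\in E$ be fixed by $V_{J_1}$.

We claim that $f$ is supported in $P_{J_1}P_K/P_K$. Any other point is a
$P_{J_1}$-translate of a point $wP_K$, where $w\ne e$ is the shortest element of
$W_{J_1}wW_K$. Choose $\alpha\in\Delta$ with $w^{-1}\alpha<0$. By minimality,
$\alpha\notin J_1$ and $w^{-1}\alpha$ is not a root of $L_K$. So the subgroup
$U_\alpha$ of $V_{J_1}$ has trivial stabilizer at $wP_K$. As $V_{J_1}$ is normal in
$P_{J_1}$, the given point has an infinite $V_{J_1}$-orbit. It cannot lie in the
support of $f$, and the claim follows.

Suppose $\alpha\in J-J_1$. The map
$\ind_{P_K}^G\sigma\to\ind_{P_{K\cup\{\alpha\}}}^G\sigma$ kills $E$, by
(\ref{order}) for $\pi_{J-\{\alpha\}}$. But it does not kill $f$, by the claim and
the equality $P_{J_1}\cap P_K=P_{J_1}\cap P_{K\cup\{\alpha\}}$. This contradiction
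shows that $J\subset J_1$. For $J_1=J$ the claim gives
$$\pi_J(\sigma\otimes\eta_J)\subset E^{V_J}\subset\pi_J(M_J)\simeq
\sigma\otimes k[P_J/B].$$
Thus $J$ is the smallest $J_1$ with $E^{V_{J_1}}\ne0$, and so $J=J'$.

The same inclusions now give an injective $Z$-homomorphism
$\sigma\to\sigma'\otimes k[P_J/B]$. Its image consists of eigenvectors of $S$. The
only points with finite $S$-orbit are the points $wB$, so the image lies in
$\sigma'\otimes kW_J$. This is a direct sum of copies of $\sigma'$, whence
$\sigma\simeq\sigma'$. \qed

\section{Groups of Rank One}

\subsection{} In this section $\Delta=\{\alpha\}$. Then $G$ is doubly transitive on
$G/B=\Omega\cup\{\infty\}$, where $\infty=s_\alpha B$.

The image of $\mathbf S$ in the adjoint group has character group $\bbz\alpha$. Its
cocharacter pairing to $-1$ with $\alpha$ gives automorphisms $\delta_t$
($t\in F^*$) of $G$. They fix $Z$ pointwise and preserve $U$ and $U^-$. As $U^-$
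embeds in the adjoint group, it is a group as in 1.3, with $u(t)=\delta_t(u)$ for
$t\ne0$. The bijection $g\otimes v\mapsto\delta_t(g)\otimes v$ of $M$ permutes the
submodules, so it preserves $R$. Using Lemma 1.4 for $t=0$, we obtain the following
implication in $\bM$, for $u_i\in U^-$ and $v_i\in\sigma$:
\begin{equation}\label{dil}
\sum_iu_iv_i=0\ \Longrightarrow\ \sum_iu_i(t)v_i=0\ \text{ for all }t\in F .
\end{equation}

We begin with split groups. Call a character $\chi:F^*\to k^*$ {\it polynomial} if
there are an extension field $\bbk$ of $k$, an integer $d\ge0$ and field
homomorphisms $\tau_1,\dots,\tau_d:F\to\bbk$, not necessarily distinct, such that
$$\chi(t)=\tau_1(t)\cdots\tau_d(t)\qquad(t\in F^*).$$
The trivial character is polynomial, and it is the only one if $\ch F\ne\ch k$. For
$k=F=\bbbf$ the next result is due to Chen [Ch]. Factorizations of multiplicative
maps of finite degree, like the one in its proof, also occur in [DTV].

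\subsection{Proposition.} Let $\mathbf G$ be split. Then $M(\theta)$ is reducible if
and only if $\chi=\theta\circ\alpha^\vee$ is polynomial.

Proof. Let $SL_2(F)$ act through the homomorphism to $G$ attached to $\alpha$. Put
$$[a]=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad
\dot s=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Identify $kU^-$ with the group algebra $k[F]$, and let $\omega$ be its augmentation
ideal. The set $\fa=\{\xi\in k[F]\mid\xi\otimes1\in R\}$ is a proper ideal. Since
any support can be moved into $\Omega$, $M$ is reducible if and only if $\fa\ne0$.

For $a\ne0$ we have $\dot s[a]\in U^-\alpha^\vee(a)U$. So for $\xi=\sum_ic_i[a_i]$,
$$\hat\xi(t):=\eps(\dot s[t]\xi\otimes1)=\sum_ic_i\chi(t+a_i),$$
provided that no $t+a_i$ is zero. The set $U^-S\dot sU^-$ is open in $G$, and left
multiplication by an element of $U^-S$ changes $\eps$ by a nonzero scalar. By
Proposition 2.4, $\xi\in\fa$ if and only if $\hat\xi(t)=0$ for all but finitely many
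$t$, and in that case $\hat\xi$ vanishes wherever it is defined.

A product of $d$ additive functions is killed by any $d+1$ difference operators.
So if $\chi$ is polynomial, then $\fa\supset\omega^{d+1}$. This ideal is nonzero,
since the infinite group $F$ contains $d+1$ elements with distinct subset sums.

Conversely, let $\fa\ne0$. Then $\fa$ contains an element $1+\sum_{i=1}^nc_i[a_i]$
with all $a_i\ne0$. By (\ref{dil}), the function $f(t)=1+\sum_ic_i[ta_i]$ on $F$
takes values in $\fa$. For $h_i\in F$, the operation
$$f(t)\longmapsto f(t+h_i)-[h_ia_i]f(t)$$
preserves this property, and multiplies a term $[ta]$ by $[h_ia]-[h_ia_i]$. Applying
it for $i=1,\dots,n$ gives $\prod_i(1-[h_ia_i])\in\fa$. The $h_i$ are arbitrary, so
$\omega^n\subset\fa$.

Let $d\ge0$ be maximal with $\omega^d\not\subset\fa$. For $b\in F^d$ put
$\xi_b=\prod_i([b_i]-1)$. Since $([h]-1)\xi_b\in\fa$ for all $h$, the function
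$\hat\xi_b$ is constant on its domain; call its value $D(b)$. The function $D$ is
not zero, since $\omega^d\not\subset\fa$. It is additive in each $b_i$, since
$\omega^{d+1}\subset\fa$. The formula for $\hat\xi_b$ gives $D(tb)=\chi(t)D(b)$ for
$t\in F^*$. Hence $D$ extends to a nonzero $k$-linear form on the commutative ring
$k\otimes_{\bbz}F^{\otimes d}$ that vanishes on the ideal generated by the elements
$$1\otimes t\otimes\dots\otimes t-\chi(t)\qquad(t\in F^*).$$
This ideal is therefore contained in a maximal ideal. Let $\bbk$ be the residue
field. The $d$ tensor factors $F$ give homomorphisms $\tau_i:F\to\bbk$ with product
$\chi$. \qed

\subsection{Proposition.} Let $\mathbf G$ be split and $\ch F=p>0$. If
$\chi=\theta\circ\alpha^\vee$ is polynomial and nontrivial, then $M(\theta)$ has
infinite length.

Proof. We use the notation of the preceding proof. Write $\chi=\tau_1\cdots\tau_d$
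with $d\ge1$ and $\bbk$ algebraically closed. Let $N^{(e)}$ be the
$SL_2(F)$-submodule generated by $\omega^e\otimes1$. It is stable under $S$, hence
under $G$. We show that the descending chain $(N^{(e)})$ does not become constant.

Let $r\ge1$, $q=p^r$ and $n=1+p+\dots+p^{r-1}$. Define $f:F^2\to\bbk$ by
$$f(x,y)=\tau_1(x^{q-n}y^n)^{1/q}\,\tau_2(x)\cdots\tau_d(x).$$
Then $f(tx,ty)=\chi(t)f(x,y)$. So there is a $k$-linear map $\phi:M\to\bbk$ sending
$g\otimes1$, for $g\in SL_2(F)$, to the value of $f$ on the first column of $g$. For
fixed $g$, the function $a\mapsto\phi(g[a]\otimes1)$ is a product of $q+d-1$
factors, each a constant plus an additive function. Hence $\phi(N^{(q+d)})=0$. On
the other hand $\phi([a]\otimes1)=\tau_1(a\,a^p\cdots a^{p^{r-1}})^{1/q}$, so
$$\phi\Big(\prod_{i=1}^r([b_i]-1)\otimes1\Big)=
\tau_1\Big(\sum_{\pi\in\mathfrak S_r}\prod_{i=1}^rb_{\pi(i)}^{\,p^{i-1}}\Big)^{1/q}.$$
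The sum is a nonzero polynomial in the $b_i$, so it takes a nonzero value on $F^r$.
Thus $N^{(r)}\supsetneq N^{(q+d)}$ for every $r$. \qed

\subsection{} Now we drop the assumption that $\mathbf G$ is split. Let
$C=U_{-2\alpha}$, with $C=1$ if $2\alpha$ is not a root, and let $A=U^-/C$. The
subgroup $C$ is central in $U^-$. Both $A$ and $C$ are the $F$-points of vector
groups, on which $\delta_t$ acts by the scalars $t$ and $t^2$ respectively (see
[CGP, Lemma 3.3.8]). We write $z^t$ for the multiple of $z\in C$ by $t\in F$.

A polynomial map $F^2\to C$ that is homogeneous of degree $2$ and trivial on both
axes has the form $(t,h)\mapsto z^{th}$. So for $u,u'\in U^-$ we have
\begin{equation}\label{quad}
[u(t),u'(h)]=[u,u']^{th},\qquad u(t+h)=u(t)\,u(h)\,z_u^{th},
\end{equation}
where $[u,u']=uu'u^{-1}u'^{-1}$, and $z_u\in C$ depends only on $u$.

\subsection{Lemma.} If $C\ne1$, then $U^-$ is not commutative.

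Proof. By density it is enough to show that $\mathbf U$ is not commutative. By
Chevalley's commutator formula, it suffices to find absolute roots $\beta,\gamma$
restricting to $\alpha$ such that $\beta+\gamma$ is a root and $\beta-\gamma$ is
not; the structure constant is then $\pm1$. We work in an irreducible component of
the absolute root system that has a root restricting to $2\alpha$.

In the simply laced case, take such a root of minimal height. It is not simple, so
it equals $\beta+\gamma$ with $\beta$ positive and $\gamma$ simple. By minimality
$\gamma$ restricts to $\alpha$, and then so does $\beta$.

Otherwise we use Tits' list of indices [T, Table II]. It has only two cases of
relative rank one in which $2\alpha$ is a root. The first is type $C_n$ with
distinguished root $e_d-e_{d+1}$, where $2\le d<n$; take $\beta=e_1-e_n$ and
$\gamma=e_2+e_n$. The second is type $F_4$ with anisotropic kernel $B_3$. There the
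roots restricting to $\alpha$ are $\frac12(1,\pm1,\pm1,\pm1)$; take
$\beta=\frac12(1,1,1,1)$ and $\gamma=\frac12(1,-1,-1,-1)$. \qed

\medskip

Fix an element $c\ne1$ of the centre of $U^-$ as follows. If $C=1$, it is arbitrary.
If $C\ne1$, it is a commutator $[u,u']$ with $u,u'\in U^-$.

\subsection{Lemma.} If $M$ is reducible, then each $v\in\sigma\subset\bM$ is killed
by a power of $c-1$.

Proof. Suppose that $v$ is not. Let $\Lambda$ be the localization of $kU^-$ at the
central element $c-1$. Then $v$ generates a nonzero $\Lambda$-submodule $Y$ of
$\Lambda\otimes_{kU^-}\bM$. Let $X$ be an irreducible quotient of the cyclic module
$Y$, and let $\bbk$ be the centre of the division ring $\End_\Lambda X$. The centre
of $U^-$ acts on $X$ by a character $\psi$ with values in $\bbk^*$, and
$\psi(c)\ne1$.

(i) {\it We define a proper $F$-subspace $A_0$ of $A$.} If $C=1$, let
$A_0=\{a\in A\mid\psi(Fa)=1\}$. This subspace does not contain $c$.

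If $C\ne1$, let $U(a)$ be the inverse image of $Fa$ in $U^-$, a normal subgroup. Let
$A_0$ be the set of $a\in A$ such that $X$ is a union of finite dimensional
$U(a)$-stable $\bbk$-subspaces. If $a,a'\in A_0$, then the group $U(a)U(a')$ has the
same property. So $A_0$ is a subspace. Suppose that $A_0=A$. Then some finite
dimensional $\bbk$-subspace $X_0\ne0$ is stable under all $u(t)$ and $u'(h)$, where
$c=[u,u']$. By (\ref{quad}), we have in $\End_{\bbk}X_0$
$$u'(h)u(t)u'(h)^{-1}=\psi(c^{th})^{-1}u(t).$$
As $\psi(c)\ne1$, different $t$ give different functions $h\mapsto\psi(c^{th})$. So
the operators $u(t)$, $t\in F$, are linearly independent. This is impossible, and
$A_0\ne A$.

(ii) {\it We find a relation whose directions avoid $A_0$.} Since $R\ne0$, the
components at $B$ of the elements of $R$ form a nonzero $Z$-submodule of $\sigma$.
So some $m\in R$ has component $v$ at $B$. Let $x_1,\dots,x_n$ be the other points
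of its support. Each map $g\mapsto gx_j$ is an open immersion of $\mathbf U$ in
$\mathbf G/\mathbf B$. By density there is $g\in U$ such that, for all $j$, we have
$gx_j=u_jB$ with $u_j\in U^-$, and the image $a_j$ of $u_j$ in $A$ lies outside
$A_0$. The component of $gm$ at $B$ is still $v$. By (\ref{dil}), there are
$v_j\in\sigma$ such that, in $\bM$,
\begin{equation}\label{rel}
v=\sum_{j=1}^nu_j(t)v_j\qquad\text{for all }t\in F .
\end{equation}

(iii) {\it We show that some $a_j$ lies in $A_0$.} Let
$\Gamma\subset(U^-)^F\rtimes F$ be generated by the translations, the constant maps,
and the maps $t\mapsto z^t$ with $z\in C$. Commutators of these generators are
constant maps with values in $C$, which are central. So $\Gamma$ is nilpotent. Let
$H_j$ be the subgroup attached in 1.3 to the map $t\mapsto u_j(t)$. By (\ref{quad}),
$$u_j(t)u_j(t+h)^{-1}=u_j(h)^{-1}z_{u_j}^{-th},$$
so $H_j\subset\Gamma$.

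Among the functions $F\to\Lambda\otimes_{kU^-}\bM$, let $\mathscr Y$ be the
$\bbz\Gamma$-module generated by all functions that are fixed by some $H_j$. It is
stable under $k$ and $(c-1)^{-1}$, which commute with $\Gamma$. By (\ref{rel}) it
contains the constant function $v$. Hence it contains the additive group
$\mathscr F(Y)$ generated by the functions $t\mapsto z^ty$ with $z\in C$ and
$y\in Y$. This group is $\Gamma$-stable, and maps onto the similarly defined
$\Gamma$-module $\mathscr F(X)\ne0$.

By Lemma 1.2, $\mathscr F(X)$ contains a nonzero function $f$ fixed by some $H_j$.
Thus $f(t)=u_j(t)\xi$ with $0\ne\xi\in X$. If $C=1$, then $f$ is constant, so
$\psi(Fa_j)=1$. If $C\ne1$, then $C$ acts on $X$ by scalars in $\bbk$, so the values
of $f$ span a finite dimensional $\bbk$-subspace. This subspace is stable under
$U(a_j)=\{u_j(t)z\mid t\in F,\ z\in C\}$. As $U(a_j)$ is normal, the sum of all
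finite dimensional $U(a_j)$-stable $\bbk$-subspaces of $X$ is a $\Lambda$-submodule.
It is nonzero, so it equals $X$.

In both cases $a_j\in A_0$, contrary to (ii). \qed

\subsection{Proposition.} Assume that $\ch F\ne\ch k$, or that $\ch F=\ch k=0$ and
there is no integer $n\ge1$ with $\theta(\alpha^\vee(t))=t^n$ for all $t\in\bbq^*$.
If $M$ is reducible, then $\alpha\in I_0(\sigma)$.

Proof. Let $0\ne v\in\sigma\subset\bM$. By Lemma 4.6, $(c-1)^ev=0$ for some $e$. We
first show that $cv=v$.

Suppose $\ch F=p>0$. Then $c^p=1$ and $p\ne0$ in $k$. So $c$ acts semisimply, and
$cv=v$.

Suppose $\ch F=0$ and $\ch k=\ell>0$. For a large power $q$ of $\ell$ we have
$(c^{q^2}-1)v=(c-1)^{q^2}v=0$. Apply (\ref{dil}) with $t=q^{-2}$ if $C=1$, and with
$t=q^{-1}$ if $C\ne1$. This gives $cv=v$.

Suppose $\ch F=\ch k=0$. Put $\beta=\alpha$ if $C=1$, and $\beta=2\alpha$ otherwise.
By [BT, Th\'eor\`eme 7.2], the line through $c$ in $\mathbf U_{-\beta}$ is a root
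group of a split reductive subgroup with maximal torus $\mathbf S$ and roots
$\pm\beta$. So there is a homomorphism $SL_2(\bbq)\to G$ that sends
$\operatorname{diag}(t,t^{-1})$ to $\beta^\vee(t)$, the matrix $[1]$ of 4.2 to $c$,
and the upper unitriangular matrices into $U$. The $SL_2(\bbq)$-module generated by
$v$ is a quotient of the module $M(\chi)$ of $SL_2(\bbq)$, where
$\chi=\theta\circ\beta^\vee|_{\bbq^*}$. The kernel contains
$([1]-1)^e\otimes1\ne0$. By Proposition 4.2, $\chi(t)=t^n$ for some $n\ge0$. As
$\alpha^\vee$ is $\beta^\vee$ or $2\beta^\vee$, the assumption forces $n=0$. By
Proposition 3.3 and double transitivity, the kernel then contains the difference of
any two points of $\mathbb P^1(\bbq)$. Hence $cv=v$.

Since $c$ is central in $U^-$, it acts trivially on the image of $kU^-\otimes\sigma$
in $\bM$. The summand of $M$ at $\infty$ is fixed by all of $U^-$. So $c$ lies in
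the kernel of the action of $G$ on $\bM$. This kernel is a normal subgroup that acts
nontrivially on $G/B$, so it is transitive on $G/B$ by double transitivity.
Therefore $\bM=\sigma$. Now $U$ acts trivially on $\bM$, and so does its conjugate
$U^-$. Thus $G_\alpha$ acts trivially, and $\alpha\in I_0(\sigma)$. \qed

\section{Reductive Groups over Infinite Fields}

In this section $\mathbf G$ has arbitrary rank, and $\sigma$ and $\theta$ are as
in 3.1.

\subsection{Theorem.} Let $\mathbf G$ be a connected reductive group over an
infinite field $F$, and let $k$ be a field. Assume one of the following.

(1) $\ch F\ne\ch k$.

(2) $\ch F=\ch k=0$, and there are no $\alpha\in\Delta$ and integer $n\ge1$ with
$\theta(\alpha^\vee(t))=t^n$ for all $t\in\bbq^*$.

(3) $\sigma$ is the trivial module.

Then $M(\sigma)$ has exactly $2^{|I_0(\sigma)|}$ composition factors, namely the
pairwise non-isomorphic modules $E(\sigma)_J$ with $J\subset I_0(\sigma)$. Its
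submodules are those listed in Theorem 3.5 (a), and $E(\sigma)_J$ determines
$\sigma$ and $J$ as in Theorem 3.5 (c).

Proof. By Theorem 3.5 and Lemma 3.2, it suffices to show that
$I(\sigma)\subset I_0(\sigma)$. In cases (1) and (2) this is Proposition 4.7 for the
groups $\mathbf L_{\{\alpha\}}$. In case (3) we have $I_0(\sigma)=\Delta$. \qed

\medskip

If $k=\bbc$ and $|\theta|=1$, then (1) or (2) holds for every $F$. For $F=\bbbf$,
case (1) recovers the composition factors found in [CD3]. For algebraically closed
$F$, case (3) recovers those found in [D].

\subsection{Theorem.} Let $\mathbf G$ be a split connected reductive group over an
infinite field $F$, let $k$ be any field, and let $\theta:S\to k^*$ be any
character. Let $I$ be the set of $\alpha\in\Delta$ such that
$\theta\circ\alpha^\vee$ is polynomial.

(a) $M(\theta)$ is irreducible if and only if $I$ is empty.

(b) $M(\theta)$ has a unique irreducible quotient. It is induced from a finite
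dimensional irreducible module of $P_I$ on which $V_I$ acts trivially.

(c) If $\theta\circ\alpha^\vee$ is trivial for all $\alpha\in I$, then $M(\theta)$
has length $2^{|I|}$ and all conclusions of Theorem 3.5 hold.

(d) If the condition in (c) fails, and $F$ and $k$ are not both of characteristic
$0$, then $M(\theta)$ has infinite length.

Proof. Proposition 4.2 gives $I=I(\theta)$. Since $S\cap G_\alpha=\alpha^\vee(F^*)$,
the set $I_0(\theta)$ consists of the $\alpha$ with $\theta\circ\alpha^\vee=1$. So
(a) and (c) follow from Theorems 2.6 and 3.5. In (d) there is a nontrivial
polynomial character, so $\ch F=\ch k>0$. Some $M_{\{\alpha\}}$ then has infinite
length by Proposition 4.3, and so has $M=\ind_{P_{\{\alpha\}}}^GM_{\{\alpha\}}$.

For (b), by Theorem 2.6 we may assume $I=\Delta$, and must show that $\bM$ is finite
dimensional. The description of $R$ in Proposition 2.4 commutes with extension of
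$k$. So we may assume that $\theta\circ\alpha^\vee=\prod_i\tau_{\alpha,i}$ for all
$\alpha\in\Delta$, with field homomorphisms $\tau_{\alpha,i}:F\to k$.

Let $\widetilde{\mathbf G}$ be the simply connected cover of the derived group of
$\mathbf G$. As a $\widetilde G$-module, $M$ is induced from the pullback of
$\theta$. The image of $\widetilde G$ is normal in $G$. So the largest proper
$\widetilde G$-submodule of $M$ is $G$-stable, and equals $R$. We may therefore
assume $\mathbf G=\widetilde{\mathbf G}$.

Then $\theta=\prod_{\alpha,i}\tau_{\alpha,i}\circ\varpi_\alpha$, where the
$\varpi_\alpha$ are the fundamental weights. Let $Y_\alpha$ be the Weyl module over
$F$ of highest weight $\varpi_\alpha$. The finite dimensional $kG$-module
$\bigotimes_{\alpha,i}(k\otimes_{F,\tau_{\alpha,i}}Y_\alpha)$ contains a line on
which $B$ acts by $\theta$. So $M$ has a nonzero finite dimensional quotient, and
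this quotient maps onto $\bM$. \qed

\medskip

For $k=F=\bbbf$, parts (a) and (b) are due to Chen [Ch]. If moreover $\theta$ is
rational, parts (c) and (d), as far as they concern composition series, are due to
Chen and Dong [CD3].

\subsection{Example.} The restriction on the characteristics in (d) is needed. Let
$G=GL_2(\bbq)$, $\ch k=0$ and $\theta(\alpha^\vee(t))=t^n$ with $n\ge1$. We show
that $M(\theta)$ has length $2$.

Let $N$ be a nonzero proper submodule. The automorphisms $\delta_t$ come from $S$,
so the argument in 4.2 applies to $N$ in place of $R$ and gives
$\omega^e\otimes1\subset N$ for some $e$. Some element of $N$ has $\infty$ in its
support, so $M/N$ is a quotient of $k[\bbq]/\omega^e$. The map $[a]\mapsto\exp(aX)$
identifies this ring with $k[X]/(X^e)$. Thus $M/N\simeq k[X]/(X^d)$ for some
$d\ge1$, and $\alpha^\vee(2)$ acts on it with eigenvalues $2^{n-2i}$, $0\le i<d$.
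Since $\alpha^\vee(2)$ is conjugate to its inverse, $d=n+1$. This applies also to
$R\supset N$, so $N=R$.

\section{Some Questions}

Three problems are left open by our arguments.

1. Let $\mathbf G$ be split and $\ch F=\ch k=0$. Suppose that some
$\theta\circ\alpha^\vee$ is polynomial and nontrivial. When does $M(\theta)$ have
finite length? Is this always so if $F$ is a number field?

2. Let $\mathbf G$ be non-split and $\ch F=\ch k$. Theorem 2.6 reduces the
irreducibility of $M(\sigma)$ to rank one, but we have determined $I(\sigma)$ only
in the cases of Theorem 5.1. If $\mathbf G$ has rank one, $\sigma$ is finite
dimensional and $M(\sigma)$ is reducible, must $\bM$ be finite dimensional?

3. Theorem 2.6 reduces the irreducibility of $\ind_P^G\sigma$ to the case of a
maximal parabolic subgroup. Is there a criterion in that case, in cross
characteristic, which leads to a classification like that of [AHHV]?

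\end{document}
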